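\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\uk}{{}^{*}k}
\newcommand{\uQ}{{}^{*}\Q}
\renewcommand{\O}{\mc{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Sharp higher dimensional Hilbert irreducibility]{Sharp bounds in the higher dimensional Hilbert irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

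\begin{document}

\begin{abstract}
Consider a family of geometrically mordellic varieties over $\P^{n}$, defined over a number field and without generic sections. We deduce from the weak Bombieri-Lang conjecture that only $O(B^{n+\epsilon})$ fibers of height at most $B$ have a rational point. The exponent is optimal in every relative dimension. From Vojta's conjecture we deduce the sharp bound $O(B^{n}\log B)$ for $n\ge2$, and an asymptotic formula $cB+O(B^{1-\delta})$ for $n=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a number field $k$, the number of points of $\P^{n}(k)$ of height at most $B$ has order $B^{n+1}$. For a morphism of finite type $f:X\to\P^{n}$, Hilbert's irreducibility theorem can be phrased as a bound for
\[N_{f}(B)=\#\{t\in f(X(k)) : H(t)\le B\}.\]

\begin{theorem*}[{Hilbert's irreducibility, quantitative form \cite[\S 9.7, \S 13.1]{ser97}}]
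If $f$ has finite generic fiber and no generic sections, then $N_{f}(B)\ll B^{n+1/2}\log B$. If moreover $n=1$, then $N_{f}(B)\ll B$.
\end{theorem*}

Serre asked whether the first bound can be lowered to $B^{n}$ times a power of $\log B$. For covers of degree at least $4$ this is proved in \cite{bcssv25}.

A scheme of finite type over a field is called \emph{geometrically mordellic}, or \emph{GeM}, if over the algebraic closure all of its subvarieties are of general type. Curves of genus at least $2$ are the basic example. Bresciani \cite[Theorem A]{bre21} showed that, under the weak Bombieri-Lang conjecture, a morphism $X\to\P^{1}$ with GeM generic fiber and no generic sections misses a rational point. We show that the same conjecture gives the exponent predicted by Serre for finite covers, whatever the dimension of the fibers.

\begin{TA}
Assume the weak Bombieri-Lang conjecture. Let $k$ be a number field, and let $f:X\to\P^{n}$ be a morphism of finite type with GeM generic fiber and no generic sections. For every $\epsilon>0$,
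\[N_{f}(B)\ll B^{n+\epsilon}.\]
\end{TA}

Theorem~\ref{boxes} is a version over any field finitely generated over $\Q$.

With Vojta's conjecture we can remove the $\epsilon$, and over $\P^{1}$ we can find the main term. If $\psi:\P^{1}\to\P^{1}$ has degree $2$, then $N_{\psi}(B)\sim c_{\psi}B$ for some $c_{\psi}>0$. Say that $\psi$ \emph{lifts} to $X$ if $\psi=f\circ s$ for a rational map $s:\P^{1}\dashrightarrow X$ over $k$.

\begin{TB}
Assume Vojta's conjecture, and let $f:X\to\P^{n}$ be as in Theorem A.
\begin{enumerate}[(i)]
\item If $n\ge2$, then $N_{f}(B)\ll B^{n}\log B$.
\item If $n=1$, there is a $\delta>0$ such that
\[N_{f}(B)=cB+O(B^{1-\delta}),\qquad c=\sum_{\psi}c_{\psi}<\infty.\]
The sum runs over the $k$-isomorphism classes of double covers $\psi:\P^{1}\to\P^{1}$ which lift to $X$.
\end{enumerate}
\end{TB}

Both orders of magnitude are attained. Let $P\in\Q[x]$ be a separable sextic with $P(0)=1$, and consider the family of genus $2$ curves
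\[y^{2}=(t_{1}/t_{0})P(x),\qquad y\neq0.\]
Adjoining $\sqrt{t_{1}/t_{0}}$ shows that $x$ would be constant on a generic section, so there is none. The points with $x=0$ already give $N_{f}(B)\gg B$ for $n=1$, and $N_{f}(B)\gg B^{n}\log B$ for $n\ge2$. Multiplying by powers of a pointed curve of genus $2$ gives examples of any larger relative dimension. For $n=1$ the surface $X$ is rational and the generic fiber is geometrically integral, so $f(X(\Q))$ is not thin. Thus Theorems A and B are not consequences of bounds for thin sets. In this example the series for $c$ has infinitely many terms.

Under Bombieri-Lang there are polynomial injections $\Q\times\Q\to\Q$ \cite{poo10}, and none of them is surjective \cite[Theorem C]{bre21}. As an application we bound their images.

\begin{TC}
Let $k$ be a number field, and let $f\in k[x,y]$ be injective on $k\times k$. The number of values of $f$ of height at most $B$ is $O(B^{1+\epsilon})$ for every $\epsilon>0$ under the weak Bombieri-Lang conjecture, and $O(B^{1-\delta})$ for some $\delta>0$ under Vojta's conjecture.
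\end{TC}

All three theorems are conditional. Alp\"oge has recently announced proofs of the conjectures of Bombieri-Lang and Vojta, see the accounts in \cite[\S 1.4]{tur26} and \cite[\S 2.6]{ben26}. We have not examined that work, and we keep the conjectures as hypotheses, in the forms stated below. We use them in every dimension, so we do not recover the variant of \cite[Theorem A]{bre21} in which the dimension is restricted and a uniform bound on the fibers is assumed instead. We do not know whether Bombieri-Lang alone implies Theorem B. For unconditional non-surjectivity when $X$ is an abelian variety, see \cite{cz26}.

Let us describe the method and its sources. Bresciani makes the total space of general type by a base change of large degree. We determine how much positivity is missing. If $W\to\P^{n}$ has fibers of general type and $L$ is the pullback of $\O(1)$, then $K_{W}+nL$ is big, unless $W$ is birationally a product or is fibered in hyperplanes or quadrics (Proposition~\ref{tri}). When $L$ is big, this belongs to the adjunction theory of Fujita and H\"oring \cite{fuj89,hor10}.

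To turn this into a count we slice by linear forms and use uniform bounds on the slices, in the spirit of \cite{chm97,av96,abr97}. Ben-Porath \cite{ben26} uses such a slicing for finite covers of affine space; here we slice high powers of the affine cone. The additional saving needed for Theorem B comes from a repulsion argument, inspired by McKinnon's use of Vojta's conjecture \cite{mck11} and by Peyre's slopes of rational points \cite{pey17}. The points on the quadrics are counted by the method of Chambert-Loir and Tschinkel \cite{ct02}.

\subsection*{Conventions}

Fields have characteristic $0$, varieties are geometrically integral, and $n\ge1$. General type is tested on a smooth projective model, and points are of general type. A dominant morphism of varieties is \emph{of general type} if all components of its geometric generic fiber are. A generic section is a rational point of the generic fiber. On any variety mapping to $\P^{n}$, we write $L$ for the pullback of $\O(1)$.

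Heights are relative to the ground field, with Euclidean norms at the infinite places. We write $H_{D}=\exp h_{D}$ for a height attached to a divisor $D$.

The \emph{weak Bombieri-Lang conjecture} asserts that, over a finitely generated field, the rational points of a positive dimensional variety of general type are never dense. By \emph{Vojta's conjecture} we mean \cite[Conjecture 2.3]{voj98} for rational points. Namely, let $Y$ be a smooth projective variety over a number field, $D$ a normal crossings divisor, $A$ an ample divisor and $\epsilon>0$. Then the rational points $y$ outside a proper closed subset satisfy
\[h_{K_{Y}+D}(y)\le N^{(1)}(D,y)+\epsilon h_{A}(y)+O(1).\]
Here $N^{(1)}(D,y)$ is the sum of $\log N\mathfrak{p}$ over the primes at which $y$ meets $D$ on a fixed model.

\section{Bounding the adjoint threshold}

In this section $k$ is any field. We prove the two geometric facts used later, Propositions~\ref{tri} and~\ref{slice}.

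\subsection{Subvarieties of general type}

\begin{lemma}\label{cover}
Let $k'/k$ be a field extension.
\begin{enumerate}[(i)]
\item Let $\phi:V\to Y$ be a morphism of general type over $k$. If a subvariety $T\subseteq V_{k'}$ lies in a fiber of $\phi_{k'}$ and has dense image in $V$, then $T$ is of general type.
\item If $X$ is GeM over $k$, then $X_{k'}$ is GeM.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $T$ lies over the generic point of $Y$, we may assume that $Y$ is a point, that $k$ is algebraically closed and that $V$ is smooth and projective. Spread out a resolution of $T$ to a smooth projective family $\mc{T}$ over a smooth $k$-variety, with a dominant morphism $u:\mc{T}\to V$. Its generic fiber $T'$ has trivial normal bundle, and $du$ is generically surjective. Hence the normal bundle has a trivial subbundle whose preimage in $T_{\mc{T}}|_{T'}$ maps generically isomorphically to $u^{*}T_{V}$. Taking determinants, $K_{T'}-u^{*}K_{V}$ is effective. By Kodaira's lemma, $u^{*}K_{V}$ is big on $T'$.

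(ii) We may assume that both fields are algebraically closed. Spread out a smooth projective model of a subvariety of $X_{k'}$ over a $k$-variety. The general closed fibers are birational to subvarieties of $X$, and we conclude by invariance of plurigenera \cite{siu98}.
\end{proof}

\subsection{Positivity of $K_{W}+nL$}

Let $G$ be a smooth projective variety over an algebraically closed field with a morphism to $\P^{n}$, and let $a\in\Q$. Call $(G,a)$ \emph{non-positive} if there are a birational morphism $\mu:G\to G'$ onto a normal projective variety and a $\Q$-divisor $E\sim_{\Q}K_{G}+aL$ such that $\mu_{*}E\le0$. If $\dim G>0$, this implies that $K_{G}+aL$ is not big, since $E\cdot(\mu^{*}A)^{\dim G-1}\le0$ for $A$ ample.

\begin{lemma}\label{adj}
Let $(G,a)$ be non-positive, with $a\ge1$ and $\dim G\ge2$. If $G_{1}$ is a component of the preimage of a general hyperplane, then $(G_{1},a-1)$ is non-positive.
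\end{lemma}

\begin{proof}
Let $L_{1}\supseteq G_{1}$ and $L_{2}$ be the preimages of two general hyperplanes, and set $\Delta=L_{1}+(a-1)L_{2}-E$. Then $K_{G}+\Delta\sim_{\Q}0$, hence $K_{G}+\Delta=\mu^{*}(K_{G'}+\mu_{*}\Delta)$. The divisor $\mu_{*}\Delta$ is effective and contains $\mu(G_{1})$ with coefficient $1$.

Let $\nu$ be the birational morphism from $G_{1}$ to the normalization of $\mu(G_{1})$. Then $\nu_{*}((\Delta-G_{1})|_{G_{1}})$ is the different of $\mu_{*}\Delta-\mu(G_{1})$, and the different of an effective divisor is effective \cite[\S 4.1]{kol13}. Now $L_{1}$ is smooth, and $L_{2}|_{G_{1}}$ shares no component with $E|_{G_{1}}$. It follows that $\nu_{*}(E|_{G_{1}})\le0$. By adjunction, $E|_{G_{1}}\sim_{\Q}K_{G_{1}}+(a-1)L$.
\end{proof}

A \emph{quadric cover} is the projection to $\P^{n}$ of a quadric $\{y^{2}=Q(t_{0},\dots,t_{n})\}\subset\P^{n+1}$, where $Q$ has rank at least $2$.

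\begin{proposition}\label{tri}
Let $f:W\to\P^{n}$ be a morphism of general type, with $W$ smooth and projective. After replacing $W$ with a higher smooth projective model, one of the following holds.
\begin{enumerate}[(i)]
\item $W$ is birational over $\P^{n}$ to a product $Z\times\P^{n}$.
\item $K_{W}+nL$ is big.
\item There are a surjective morphism $\pi:W\to Z\subseteq\P^{M}$ and an $m>0$ such that $m(K_{W}+nL)-\pi^{*}\O(1)$ is effective. The generic fiber of $\pi$ is birational over $\P^{n}_{k(Z)}$ to a quadric cover or, if $n\ge2$, possibly to a hyperplane.
\end{enumerate}
In cases (ii) and (iii), $K_{W}+aL$ is big for every $a>n$.
\end{proposition}

\begin{proof}
Since $K_{W}$ is big on the generic fiber, for some integer $s>0$ there is a big effective divisor $\Gamma\sim_{\Q}K_{W}+sL$. The last assertion follows by convexity.

Assume that (ii) fails. Then there is a real number $a\ge n$ such that $K_{W}+aL$ is pseudo-effective and not big. For small $\tau>0$ we have
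\[(1+\tau)(K_{W}+aL)\sim_{\R}K_{W}+\tau\Gamma+(a+\tau a-\tau s)L\sim_{\R}K_{W}+\Delta,\]
with $(W,\Delta)$ klt and $\Delta$ big. Over $\bar{k}$, such a pair has a $\Q$-factorial minimal model $W'$ on which the log canonical divisor is semiample \cite[Theorem 1.2, Corollary 3.9.2]{bchm10}. Let $L'$ be the pushforward of $L$, and let $W'\to Z$ be the contraction defined by $K_{W'}+aL'$. Its fibers have positive dimension. On a general complete intersection curve in a general fiber, $K_{W'}+aL'$ has degree $0$ and $K_{W'}+sL'$ has positive degree, so $a\in\Q$. Therefore $\pi:W\dashrightarrow Z$ is the map given by $|m(K_{W}+aL)|$ for $m$ sufficiently divisible. In particular it is defined over $k$. After resolving it, $m(K_{W}+aL)-\pi^{*}\O(1)$ is effective.

On a common resolution of $W_{\bar{k}}$ and $W'$, the divisor $K+aL$ is the pullback of $K_{W'}+aL'$ plus a divisor exceptional over $W'$. Let $G$ be the geometric generic fiber of this resolution over $Z$. Then $(G,a)$ is non-positive. Put $j=\dim f(G)$, so that $j\le n\le a$.

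Suppose that $\dim G>j$. Apply Lemma~\ref{adj} $j$ times, with generic hyperplanes. We obtain a positive dimensional variety which is contracted by $f$, dominates $W$, and is not of general type. This contradicts Lemma~\ref{cover}.

Thus $\dim G=j$. Put $e=\deg(f|_{G})\cdot\deg f(G)$. By Bertini's theorem, $j-1$ general hyperplanes cut out an irreducible curve $C\subseteq G$ with $L\cdot C=e$. By Lemma~\ref{adj},
\[(a-j+1)e\le2-2g(C).\]
If $(j,e)=(n,1)$, then $(\pi,f)$ is birational and (i) holds. Otherwise $a=n$, $g(C)=0$, and $(j,e)$ is $(n-1,1)$ or $(n,2)$. In the first case $G$ maps birationally onto a hyperplane. In the second, the generic fiber of $\pi$ is birational to $y^{2}=Q(t)$ for a squarefree form $Q$ of even degree, and $g(C)=0$ forces $\deg Q=2$.
\end{proof}

\subsection{Slicing powers of the cone}

Write $\widehat{W}=W\times_{\P^{n}}(\A^{n+1}\setminus0)$.

\begin{proposition}\label{slice}
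Let $W\to\P^{n}$ be surjective, with $W$ smooth and projective and $K_{W}+aL$ big for all $a>n$. For every $N\ge2$ there is a linear map $\ell$ with integer coefficients such that the composition
\[\phi:\widehat{W}^{N}\to\A^{(n+1)N}\xrightarrow{\ \ell\ }\A^{nN+2}\]
is of general type.
\end{proposition}

\begin{proof}
Let $K_{i},L_{i}$ be the pullbacks of $K_{W},L$ from the $i$-th factor of $W^{N}$, and let $P\to W^{N}$ be the bundle of lines in $\bigoplus_{i}\O(-L_{i})$. There is a surjective morphism $q:P\to\P^{(n+1)N-1}$. The class $\xi=q^{*}\O(1)$ is nef and relatively ample, each $\xi-L_{i}$ is effective, and $K_{P}=\sum_{i}(K_{i}+L_{i})-N\xi$. Hence
\[K_{P}+(nN+1)\xi=\sum_{i}\Big(K_{i}+\big(n+\tfrac{1}{2N}\big)L_{i}\Big)+\tfrac12\xi+\big(n-1+\tfrac{1}{2N}\big)\sum_{i}(\xi-L_{i}).\]
The first sum is big on $W^{N}$, so this divisor is big on $P$. By Kleiman's transversality theorem and adjunction, there is a dense open set $\mc{U}$ of linear subspaces $\Lambda$ of codimension $nN+1$ for which $q^{-1}(\Lambda)$ is smooth with all components of general type.

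If $\ell$ is surjective and $c\neq0$, then $\phi^{-1}(c)$ is an open subscheme of $q^{-1}(\Lambda_{c})$, where $\Lambda_{c}$ is the projectivization of $\ell^{-1}(\langle c\rangle)$. Integer matrices are Zariski dense, so we may choose $\ell$ with $\Lambda_{(1,0,\dots,0)}\in\mc{U}$. Then $\Lambda_{c}\in\mc{U}$ for generic $c$.
\end{proof}

\section{The optimal exponent}

In this section $k$ is finitely generated over $\Q$, and we assume the weak Bombieri-Lang conjecture over the finite extensions of $k$.

\subsection{Passing to an ultrapower}

Fix a non-principal ultrafilter on $\mathbb{N}$, and let $\uk$ be the ultrapower of $k$. It is an $\aleph_{1}$-saturated elementary extension, and $k$ is algebraically closed in it. An ultraproduct $\Sigma$ of finite sets has a hyperinteger size $|\Sigma|$. Between hyperreal numbers, the symbols $\ll$ and $O$ always refer to standard constants.

The next two lemmas are versions of the argument of \cite{chm97,av96}; compare also \cite[Proposition 3.6]{ben26}.

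\begin{lemma}\label{ultra}
If $V$ is a positive dimensional variety of general type over $\uk$, then $V(\uk)$ is not dense.
\end{lemma}

\begin{proof}
Write $V=\mc{V}_{s}$, where $\mc{V}\to S$ is a family over a $k$-variety and $s\in S(\uk)$ lies over the generic point. We may assume that the family is smooth and projective. By Abramovich's theorem \cite{abr97}, some fibered power $\mc{V}^{m}_{S}$ dominates a positive dimensional variety of general type over a finite extension of $k$. Hence a proper closed subset $E\subset\mc{V}^{m}_{S}$ contains all $k$-points, and therefore all $\uk$-points. Thus $V(\uk)^{m}\subseteq E_{s}\neq V^{m}$.
\end{proof}

\begin{lemma}\label{fibers}
Let $\phi:V\to Y$ be a morphism of general type over $\uk$. There are a dense open subset $V^{0}\subseteq V$ and an $M\in\mathbb{N}$ such that every fiber of $V^{0}(\uk)\to Y(\uk)$ has at most $M$ elements.
\end{lemma}

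\begin{proof}
Let $F\subset\uk$ be a countable field of definition of $\phi$. If the statement fails, saturation gives infinitely many points of $V(\uk)$ with the same image, each generic over $F$. Let $T$ be a positive dimensional component of their closure. Since $T(\uk)$ is dense, $T$ is geometrically integral. It is of general type by Lemma~\ref{cover}, contradicting Lemma~\ref{ultra}.
\end{proof}

\subsection{Counting fibers}

\begin{theorem}\label{boxes}
Let $f:X\to\P^{n}$ be a morphism of finite type over $k$ with GeM generic fiber and no generic sections, and fix $\epsilon,c>0$. For all finite sets $A\subset k$ with $|A+A|\le c|A|$,
\[\#\{v\in A^{n+1}\setminus0 : [v]\in f(X(k))\}\ll_{f,\epsilon,c}|A|^{n+\epsilon}.\]
\end{theorem}

\begin{proof}
Otherwise, for each $i$ there is such a set $A_{i}$ for which the left side exceeds $i|A_{i}|^{n+\epsilon}$. For each $v$ counted, choose one $x\in X(k)$ over $[v]$, and let $\Sigma_{i}$ be the set of these pairs $(x,v)$. Let $A$ and $\Sigma$ be the ultraproducts. For a closed subset $T\subseteq X_{\uk}$, let $\Sigma_{T}$ be the set of pairs with $x\in T$.

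By noetherianity there is a minimal $T$ for which $|\Sigma_{T}|\ll|A|^{n+\epsilon}$ fails. It is irreducible and $T(\uk)$ is dense, so $T$ is a variety. It dominates $\P^{n}$, because a non-zero polynomial has $O(|A|^{n})$ zeros in $A^{n+1}$. Let $W\to\P^{n}$ be a smooth projective model of $T$. This morphism is of general type by Lemma~\ref{cover}.

If $W$ were birationally a product, a general point of $W(\uk)$ would lie on a generic section of $X_{\uk}$. Then $X$ would have a generic section, since $\uk$ is an elementary extension of $k$. Hence, by Proposition~\ref{tri}, $K_{W}+aL$ is big for all $a>n$.

Discard the points of $\Sigma_{T}$ outside a common dense open subset of $T$ and $W$, and call the remaining set $\Sigma'\subset\widehat{W}(\uk)$. By minimality, only an infinitesimal proportion of $\Sigma'$ lies over any proper closed subset of $W$. The same holds for $\Sigma'^{N}$ and any proper closed subset $E\subset W^{N}$, by induction on $N$. Indeed, over a dense open subset of $W^{N-1}$ the fibers of $E$ are proper subsets of $W$. The largest proportion of $\Sigma'$ lying over one of these fibers is attained, hence infinitesimal.

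Fix $N\ge\max(2,2/\epsilon)$. Take $\phi$ from Proposition~\ref{slice} and $V^{0}\subseteq\widehat{W}^{N}$ from Lemma~\ref{fibers}. The map $\widehat{W}^{N}\to W^{N}$ is a $\mathbb{G}_{m}^{N}$-torsor, and the vectors $\lambda$ of positive integers are dense in $\mathbb{G}_{m}^{N}$. So finitely many translates $\lambda^{-1}V^{0}$ cover the preimage of a dense open subset of $W^{N}$. Summing over these $\lambda$, we get
\[|\Sigma'|^{N}\ll\sum_{\lambda}|\phi(\lambda\Sigma'^{N})|\ll|A|^{nN+2}.\]
The last step uses the Pl\"unnecke-Ruzsa inequality $|mA-m'A|\le c^{m+m'}|A|$ for iterated sumsets \cite[\S 6.5]{tv06}. Hence $|\Sigma_{T}|\ll|A|^{n+\epsilon}$, a contradiction.
\end{proof}

Let now $k$ be a number field. Every point of $\P^{n}(k)$ of height at most $B$ has integral coordinates whose conjugates are bounded by $CB^{1/[k:\Q]}$, for a constant $C$ \cite[\S 13.4]{ser97}. The set $A$ of all such integers satisfies $|A|\asymp B$ and $|A+A|\ll|A|$. Theorem A follows.

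\section{Counting by anticanonical height}

From now on $k$ is a number field. In this section and the next we assume Vojta's conjecture. The aim here is the following auxiliary bound of Batyrev-Manin type.

\begin{proposition}\label{count}
Let $W$ be a smooth projective variety over $k$, $A$ an ample divisor, and $C,\alpha,\epsilon>0$. There is a dense open subset $U\subseteq W$ such that
\[\#\{x\in U(k) : H_{A}(x)\le B^{C},\ H_{-K_{W}}(x)\le B^{\alpha}\}\ll B^{\alpha+\epsilon}.\]
\end{proposition}

\subsection{Heights of differential forms}

Fix an infinite hyperreal $B>0$. The elements of $\uQ$ of logarithmic height $O(\log B)$ form a subfield, and we call points with coordinates in it \emph{moderate}. Let $Y$ be a smooth projective variety over $\Q$, and let $y\in Y(\uQ)$ be moderate and generic over $\Q$. For a normal crossings divisor $D$, Vojta's conjecture gives
\begin{equation}\label{vojta}
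h_{K_{Y}+D}(y)\le N^{(1)}(D,y)+o(\log B).
\end{equation}
For a line bundle $\mc{L}$, let $\gamma(\mc{L})$ be the standard part of $h_{\mc{L}}(y)/\log B$.

\begin{lemma}\label{free}
If there is a non-zero map $\mc{L}_{\C}\to\Omega_{Y_{\C}}$, then $\gamma(\mc{L})\le0$.
\end{lemma}

\begin{proof}
Using absolute heights, extend $\gamma$ to a Galois invariant functional on line bundles over $\bar{\Q}$. It is non-negative on effective divisors, since $y$ is generic. Hence it factors through numerical equivalence, and it is a movable curve class \cite{bdpp13}. We use slopes and Harder-Narasimhan filtrations with respect to $\gamma$, see \cite[\S 2]{cp19}. It is enough to show that $\mu_{\min}(T_{Y})\ge0$.

Let $\mc{F}\subseteq T_{Y}$ be the part of the filtration with positive slopes. It is defined over $\Q$ by uniqueness, and we may assume $\mc{F}\neq T_{Y}$. All slopes of $T_{Y}/\mc{F}$ are at most $0$, so it is enough to show that $\gamma(\mc{M})\le0$ for $\mc{M}=\det(T_{Y}/\mc{F})^{-1}$.

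The bracket $\wedge^{2}\mc{F}\to T_{Y}/\mc{F}$ vanishes for slope reasons. A foliation with $\mu_{\min}>0$ has algebraic leaves, by Campana-P\u{a}un \cite[Theorem 1.1]{cp19}. So $\mc{F}$ is generically the relative tangent sheaf of a dominant map $\pi:Y\dashrightarrow Z$ over $\Q$; if $\mc{F}=0$, take the identity. With $r=\dim Z$, we have a map $\mc{M}\to\Omega^{r}_{Y}$ whose image is generically $\pi^{*}\omega_{Z}$.

By \cite[Theorem 1.1]{adk13}, after birational modifications $\pi$ becomes a toroidal morphism $(Y',D')\to(Z,D_{Z})$ of smooth projective varieties with normal crossings boundaries. Then $\pi^{*}\Omega_{Z}(\log D_{Z})$ is a subbundle of $\Omega_{Y'}(\log D')$. Along each component of $E=\pi^{-1}(D_{Z})_{\mathrm{red}}$, the residue is non-zero on this subbundle. Hence a local generator of $\pi^{*}\omega_{Z}(D_{Z})$ has a pole there, and the pullback of $\mc{M}$ maps into $\pi^{*}\omega_{Z}(D_{Z})\otimes\O(-E)$. With $z=\pi(y)$, we get
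\begin{align*}
h_{\mc{M}}(y)&\le h_{K_{Z}+D_{Z}}(z)-h_{E}(y)+O(1)\\
&\le h_{K_{Z}+D_{Z}}(z)-N^{(1)}(D_{Z},z)+O(1).
\end{align*}
Now apply \eqref{vojta} to $Z$.
\end{proof}

\subsection{Separating points}

\begin{lemma}\label{lattice}
Let $\Lambda\subset\R^{d}$ be a lattice whose non-zero vectors have sup norm at least $1$. There are $T_{1},\dots,T_{d}\ge1$ with $\prod T_{j}\ll_{d}\operatorname{covol}\Lambda$ such that the box $\prod[-T_{j},T_{j}]$ contains $d$ linearly independent vectors of $\Lambda$.
\end{lemma}

\begin{proof}
Put $\|v\|_{T}=\max|v_{j}|/T_{j}$ and start with all $T_{j}=1$. Let $V$ be the span of the lattice vectors of norm at most $1$. If $V\neq\R^{d}$, take a non-trivial relation $\sum b_{j}v_{j}/T_{j}=0$ holding on $V$, and an index $j$ with $|b_{j}|$ maximal. However much we increase $T_{j}$, norms on $V$ drop by a factor of at most $d$. Increase $T_{j}$ until a lattice vector outside $V$ first reaches norm $1$; by Minkowski's theorem this must happen. Then $\dim V$ has grown. After at most $d$ steps, $V=\R^{d}$ and all non-zero lattice vectors have norm at least $d^{-d}$. Minkowski's theorem now bounds $\prod T_{j}$.
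\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Suppose that no $U$ works. Since $W$ has countably many closed subsets, taking an ultraproduct gives an infinite $B$ and a set $\Sigma\subset W(\uk)$ with $|\Sigma|\ge B^{\alpha+\epsilon}$, whose points are generic over $k$ and satisfy the two height bounds. Let $V$ be the Weil restriction of $W$ to $\Q$, and $d=\dim V$. We regard $\Sigma$ as a set of moderate points of $V(\uQ)$ with $H_{-K_{V}}\ll B^{\alpha}$. Fix $0<\eta<\epsilon/d$.

A projective model of $V$ over $\Z$ defines a lattice $\Lambda_{x}$ of integral covectors in the cotangent space at each rational point $x$. Cover $V(\R)$ by finitely many compact sets, each contained in an open subvariety with an \'etale map $(g_{1},\dots,g_{d})$ to $\A^{d}_{\Q}$. Losing a constant factor, we may assume that $\Sigma$ lies in one of them. In the basis $dg_{j}$, we have $\operatorname{covol}\Lambda_{x}\asymp H_{-K_{V}}(x)\ll B^{\alpha}$ for $x\in\Sigma$.

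We claim that every non-zero $\omega\in\Lambda_{x}$ has norm at least $B^{-\eta}$. We may assume that $\omega$ is primitive and $\|\omega\|\le1$. Let $\mc{L}$ be the tautological line bundle on the bundle of lines in $\Omega_{V}$, so that $h_{\mc{L}}([\omega])=-\log\|\omega\|+O(1)$. Since $\mc{L}^{-1}$ is relatively ample, $[\omega]$ is moderate. Let $Y$ be a resolution of its Zariski closure over $\Q$. The variety $V_{\C}$ is the product of the conjugates of $W$, and $Y_{\C}$ dominates each factor because $x$ is generic in $W$. On $Y_{\C}$, the bundle $\mc{L}$ maps non-trivially to the cotangent bundle of some factor, hence to $\Omega_{Y_{\C}}$. The claim follows from Lemma~\ref{free}.

Apply Lemma~\ref{lattice} to $B^{\eta}\Lambda_{x}$ and round the $T_{j}$ up to powers of $2$. We get $\prod T_{j}\ll B^{\alpha+d\eta}$, and $\Lambda_{x}$ contains $d$ independent covectors
\begin{equation}\label{small}
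\textstyle\sum_{j}c_{j}\,dg_{j},\qquad|c_{j}|\le B^{-\eta}T_{j}.
\end{equation}
There are $O((\log B)^{d})$ possibilities for $(T_{j})$. For each of them, $O(\prod T_{j})$ boxes with sides $1/T_{j}$ cover the image of $\Sigma$ under $(g_{1},\dots,g_{d})$. Since $d\eta<\epsilon$, there is an infinite internal subset $\Sigma'\subseteq\Sigma$ on which $(T_{j})$ is constant and $|g_{j}(x)-g_{j}(x')|\le1/T_{j}$.

The set $\Sigma'$ is uncountable, so we can choose $x_{0},\dots,x_{m}\in\Sigma'$ whose coordinates generate a field of arbitrarily large transcendence degree $e$. Let $Y$ be a smooth projective model of this field, with its moderate generic point $y$ and morphisms $u_{i}:Y\to V$ sending $y$ to $x_{i}$. We may assume that a normal crossings divisor $D$ contains the zeros and poles of all non-zero functions among the $\phi_{ij}=u_{i}^{*}g_{j}-u_{0}^{*}g_{j}$. For a continuous metric on $\Omega_{Y}(\log D)$, the forms $d\phi_{ij}/\phi_{ij}$ are bounded on $Y(\R)$. Hence $d\phi_{ij}$ has norm $O(1/T_{j})$ at $y$.

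The pullbacks of the covectors \eqref{small} at $x_{0},\dots,x_{m}$ span the cotangent space at $y$. Extract a basis from them, starting with a basis of the subspace spanned by those coming from $x_{0}$. These first covectors number at most $d$, and have norm $O(B^{\alpha+d\eta})$. Modulo their span, each of the others equals some $\sum_{j}c_{j}\,d\phi_{ij}$, which has norm $O(B^{-\eta})$. The exterior product of the basis is therefore a non-zero element of $\omega_{Y}|_{y}$, integral up to a standard denominator, whose norm in $\omega_{Y}(D)$ is $O(B^{d(\alpha+d\eta)-\eta(e-d)})$. Computing the height with this element gives
\[h_{K_{Y}+D}(y)\ge N^{(1)}(D,y)+\big(\eta(e-d)-d(\alpha+d\eta)\big)\log B-O(1).\]
For large $e$, this contradicts \eqref{vojta}.
\end{proof}

\section{The sharp bounds}

\subsection{Counting on one quadric}

We use the following known estimates for points of height at most $B$. Their constants depend only on $k$, the ambient dimension and the degree.
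\begin{enumerate}[(U1)]
\item An integral projective scheme of dimension $m$ has $O(B^{m+1})$ points. It has $O(B^{m+2/3})$ points if it is not linear, and $O(B^{2/3})$ points if it is a curve of degree $4$. The Bombieri-Pila and Heath-Brown bounds for curves over number fields are in \cite{ps22}, and the bound in dimension $m$ follows by slicing the affine cone into curves as in \cite{pil95}.
\item For $n\ge2$, a hyperplane $\Pi\subset\P^{n}$ has $c_{\Pi}B^{n}+O(B^{n-\delta})$ points, for some $\delta=\delta(k,n)>0$. See \cite{thu93}; the error term is uniform in $\Pi$ because the lattices to be counted lie in a fixed one.
\end{enumerate}

\begin{lemma}\label{quadric}
There are $C\ge1$ and $0<\delta\le1/3$, depending only on $k$ and $n$, with the following property. Let $R\ge2$, and let $g:G\to\P^{n}$ be a quadric cover whose equation has height at most $R$, or a hyperplane with $n\ge2$. Let $E\subsetneq G$ be closed, of total degree at most $\Delta$. Then
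\[\#\{x\in(G\setminus E)(k) : H(g(x))\le B\}=P(\log B)B^{n}+O_{k,n,\Delta}(R^{C}B^{n-\delta}),\]
where $P$ is a polynomial of degree at most $1$, constant if $n=1$.
\end{lemma}

\begin{proof}
Hyperplanes are covered by (U1) and (U2), so let $G$ be a quadric. On $G$ we have $H(x)\ll RH(g(x))$. By (U1) and (U2), a formula of the required shape holds for the points of any proper closed subset of bounded degree. We may thus assume that $G$ has a smooth rational point, and it is enough to count on one affine chart.

An isotropic quadratic form has a zero of height polynomial in its own height \cite{rag75}. Apply this to the non-degenerate part of $y^{2}-Q$. After a linear substitution of height $R^{O(1)}$, the equation of $G$ becomes
\[x_{0}x_{1}=q(u)=a_{1}u_{1}^{2}+\dots+a_{r}u_{r}^{2},\qquad u=(u_{1},\dots,u_{n}),\]
with $1\le r\le n$ and $a_{i}\neq0$. We count on the chart $x_{0}=1$, where $H\circ g=\prod_{v}H_{v}(u)$.

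There is a finite set $S$ of places, containing the infinite and the ramified ones, outside which $2$ and the $a_{i}$ are units and $H_{v}(u)=\max(1,|u|_{v},|q(u)|_{v})$. For $v\in S$ this equality holds up to a factor $R_{v}^{\pm1}$, and $|a_{i}|_{v}^{\pm1}\le R_{v}$. We may arrange that $R_{v}\ge Nv$ for finite $v\in S$, and that $\prod_{S}R_{v}\le R^{O(1)}$. Integrating first over $u_{1}$, and setting $R_{v}=1$ outside $S$, we find
\begin{equation}\label{volume}
\operatorname{vol}\{u\in k_{v}^{n} : H_{v}(u)\le T\}\ll R_{v}^{O(1)}T^{n-1/2}.
\end{equation}

For $h\in k^{n}$, let $F_{v}(h,s)$ be the Fourier transform of $H_{v}^{-s}$ with respect to the standard additive character $\mathbf{e}_{v}$. Assume $n-1/8\le\operatorname{Re}s\le n+1$; by \eqref{volume}, $F_{v}$ is holomorphic there. Translations of $u$ act linearly on $(1,q(u),u)$. So at a finite place $H_{v}$ is invariant under a ball of radius $R_{v}^{-O(1)}$. At an infinite place, the derivatives of order $j$ of $H_{v}^{-s}$ are $\ll_{j}(R|s|)^{O(j)}|H_{v}^{-s}|$. Hence $\prod_{v}F_{v}(h,s)$ vanishes unless $h$ is integral outside $S$ and $bh\in\O_{k}^{n}$, for a fixed positive integer $b\le R^{O(1)}$. Moreover, integration by parts gives
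\begin{equation}\label{decay}
\prod_{v\in S}F_{v}(h,s)\ll_{j}(R|s|)^{O_{j}(1)}(1+|h|)^{-j}
\end{equation}
for all $j$, where $|h|$ is the archimedean size of $h$.

For $v\notin S$, with uniformizer $\varpi$ and $p=Nv$, we have
\[F_{v}(h,s)=(1-p^{-s})\sum_{j\ge0}p^{-js}I_{j},\qquad I_{j}=\sum_{\substack{u\bmod\varpi^{j}\\ q(u)\equiv0}}\mathbf{e}_{v}(h\cdot u/\varpi^{j}).\]
By \eqref{volume}, $F_{v}=O(1)$, and the terms with $j\ge3$ contribute $O(p^{-9/8})$. The other terms are as follows.
\begin{itemize}
\item If $r=1$, then $I_{1}$ and $I_{2}$ are sums of a character over the subgroups $u_{1}\equiv0\bmod\varpi$, of orders $p^{n-1}$ and $p^{2n-1}$.
\item If $r\ge2$, then $I_{2}\ll p^{2n-2}$.
\item If $r=2$, then $I_{1}=\nu p^{n-1}+O(p^{n-2})$. Here $\nu$ is the number of hyperplanes over the residue field on which both $q$ and $h\cdot u$ vanish.
\item If $r\ge3$, the bound for Gauss sums gives $I_{1}=\nu p^{n-1}+O(p^{n-3/2})$, where $\nu=1$ if $h\equiv0$ and $\nu=0$ otherwise.
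\end{itemize}
Put $s'=s-n+1$ and define
\[\Xi_{0}(s)=\begin{cases}
\zeta_{k}(2s'-1) & n=r=1,\\
\zeta_{k}(s')\zeta_{k}(2s'-1) & n>r=1,\\
\zeta_{k}(s')L(s',\chi) & r=2,\\
\zeta_{k}(s') & r\ge3,
\end{cases}\]
where $\chi$ is the possibly trivial character of $k(\sqrt{-a_{1}a_{2}})/k$. For $h\neq0$, let $\Xi_{h}(s)=\zeta_{k}(s')$ if $n\ge2$ and $h\cdot u$ divides $q$, and let $\Xi_{h}=1$ otherwise. The list shows that $F_{v}(h,s)$ is the Euler factor of $\Xi_{h}$ times $1+O(p^{-9/8})$, except at places dividing a positive integer of size $(R(1+|h|))^{O(1)}$. The exceptional places contribute at most a factor of the same shape.

Poisson summation now gives, for $\operatorname{Re}s>n$,
\[Z(s):=\sum_{u\in k^{n}}H(g(u))^{-s}=\sum_{h\in k^{n}}\prod_{v}F_{v}(h,s).\]
By \eqref{decay} and the convexity bound for $\Xi_{h}$, the function $(s-n)^{2}Z(s)$ is holomorphic and $\ll(R|s|)^{O(1)}$ on our strip. For $n=1$, the pole of $Z$ is at most simple.

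Choose a large integer $m=m(k,n)$. By Perron's formula and a shift of contour, the $m$-fold integral of the counting function is a residue at $s=n$ plus $O(R^{O(1)}B^{n+m-1/8})$. The counting function is monotone, so it lies between the $m$-th backward and forward difference quotients of this integral. Taking the step $B^{1-1/(16m)}$ gives the lemma.
\end{proof}

\subsection{Stratifying the family}

Let $f:X\to\P^{n}$ be as in Theorem B, and take $C,\delta$ from Lemma~\ref{quadric}. We say that $x\in X(k)$ has \emph{level} $H(f(x))$.

\begin{proposition}\label{strata}
There are a $\delta'>0$ and a finite partition of $X$ into locally closed subsets $U$, each of one of the following types.
\begin{enumerate}[(a)]
\item $f(U)$ is not dense in $\P^{n}$.
\item $U(k)$ has $O(B^{n-\delta'})$ points of level at most $B$.
\item There is a surjection $\pi:U\to Z$ onto a locally closed subvariety of $\P^{M}$. For $z\in Z(k)$, the fiber $U_{z}$ is isomorphic over $\P^{n}$ to a set $G_{z}\setminus E_{z}$ as in Lemma~\ref{quadric}, with $R=R_{z}$ and $\Delta$ independent of $z$. For some $\theta>0$,
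\begin{gather}
\sum_{H(z)\le B^{4\theta}}R_{z}^{C}\ll B^{\delta/3},\label{errors}\\
\#\{x\in U(k) : H(f(x))\le B,\ H(\pi(x))>B^{\theta}\}\ll B^{n-\delta'}.\label{tail}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
By noetherian induction, it is enough to find a dense open subset $U$ of one of these types when $X$ is integral. We may assume that $f$ is dominant and $X(k)$ is dense. Apply Proposition~\ref{tri} to a smooth projective model $W$ of $X$. Case (i) would give a generic section, so $K_{W}+(n+1)L$ is big. For $A$ ample, we then have $h_{A}\le C_{1}(h_{K_{W}}+(n+1)h_{L})+O(1)$ on a dense open subset, for some $C_{1}>0$. By Vojta's conjecture with $D=0$, this gives $h_{A}\ll h_{L}+1$ on a smaller one. Hence Proposition~\ref{count} applies to the points of level at most $B$.

In case (ii), $K_{W}+\alpha L$ is big for some $0<\alpha<n$. Then $H_{-K_{W}}(x)\ll H(f(x))^{\alpha}$ on a dense open subset, and we get type (b).

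In case (iii), spreading out the generic fiber of $\pi$ gives the $G_{z}$, with $R_{z}\ll H(z)^{O(1)}$. So \eqref{errors} holds for small $\theta$. On a dense open subset we have
\[H_{-K_{W}}(x)\ll H(f(x))^{n}H(\pi(x))^{-1/m},\]
which is $O(B^{n-\theta/m})$ for the points in \eqref{tail}. Proposition~\ref{count} gives \eqref{tail} after shrinking $U$ and $Z$. This shrinking may increase $\Delta$, but it preserves \eqref{errors}.
\end{proof}

\subsection{Summing over the fibers}

Let us prove Theorem B. Fix a stratum of type (c), and let $P_{z}$ be the polynomial that Lemma~\ref{quadric} attaches to $U_{z}$. For $T\ge2$, put
\[P^{T}=\sum_{T<H(z)\le T^{2}}P_{z}.\]
If $B$ is either $T^{1/\theta}$ or $T^{1/(2\theta)}$, then $B^{\theta}\le T$ and $T^{2}\le B^{4\theta}$. Sum the formula of Lemma~\ref{quadric} over $T<H(z)\le T^{2}$. Using \eqref{errors} and \eqref{tail}, we find
\[P^{T}(\log B)\ll B^{-\delta'}+B^{-2\delta/3}\]
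for both values of $B$. Since $\deg P^{T}\le1$, there is a $\delta_{1}>0$ such that
\begin{equation}\label{coeff}
\text{both coefficients of $P^{T}$ are $O(T^{-\delta_{1}})$.}
\end{equation}

Now let $B$ be large, put $T_{i}=2^{2^{i}}$, and choose $I$ with $B^{\theta}\le T_{I}\le B^{2\theta}$. By \eqref{errors}, \eqref{tail} and \eqref{coeff}, the number of points of $U(k)$ of level at most $B$ is
\[\ll B^{n}\log B\,\Big(1+\sum_{i<I}T_{i}^{-\delta_{1}}\Big)\ll B^{n}\log B.\]
Strata of types (a) and (b) contribute $O(B^{n})$ to $N_{f}(B)$. This proves part (i).

Assume now $n=1$. Call a quantity \emph{negligible} if it is $O(B^{1-\eta})$ for some $\eta>0$. Strata of types (a) and (b) contribute a negligible amount. For type (c), each $G_{z}$ is a conic. If it has no rational points, then $P_{z}=0$. Otherwise it defines a double cover $\psi_{z}:\P^{1}\to\P^{1}$ which lifts to $X$. In this case $P_{z}=2c_{\psi_{z}}$, and $f(U_{z}(k))$ is $\psi_{z}(\P^{1}(k))$ minus a bounded number of points. Since $P_{z}\ge0$, \eqref{coeff} gives
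\begin{equation}\label{series}
\sum_{H(z)>T}c_{\psi_{z}}\ll T^{-\delta_{1}}.
\end{equation}

Let $\Psi$ be the set of isomorphism classes of the $\psi_{z}$, over all strata. Let $\Psi_{B}$ consist of the classes that occur with $H(z)\le B^{\theta}$, where $\theta$ depends on the stratum. By \eqref{errors} and \eqref{tail}, $N_{f}(B)$ differs negligibly from the number of points of height at most $B$ in $\bigcup_{\psi\in\Psi_{B}}\psi(\P^{1}(k))$.

Consider two non-isomorphic covers $y^{2}=Q$ and $y'^{2}=Q'$, of heights at most $R$ and $R'$. Their fiber product is an integral curve of degree $4$ in $\P^{3}$. By (U1), their images share $O((RR'B)^{2/3})$ points of height at most $B$. By \eqref{errors}, the sum of these overlaps over all pairs in $\Psi_{B}$ is negligible. Lemma~\ref{quadric} and \eqref{series} now show that $\sum_{\psi\in\Psi}c_{\psi}$ converges, and that $N_{f}(B)-B\sum_{\psi\in\Psi}c_{\psi}$ is negligible.

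Finally, suppose that a double cover $\psi\notin\Psi$ lifts to $X$. It gives $\gg B$ points of $f(X(k))$ of height at most $B$. By the same overlap bound, only a negligible number of them lie in the union above, a contradiction. So $\Psi$ consists of all classes that lift, and Theorem B is proved.

\section{Polynomial injections $k\times k\to k$}

We finish with Theorem C. Write $f=g\circ f_{1}$, where $g\in k[t]$ and $f_{1}\in k[x,y]$ has geometrically irreducible generic fiber. Then $f_{1}$ is injective and $H(g(t))\gg H(t)$, so we may replace $f$ with $f_{1}$.

If the generic fiber has genus $0$ or $1$, then $f$ is not injective. This is due to Sawin; the proofs in \cite[\S\S 4.1--4.2]{bre21} use only injectivity. Hence the generic fiber is GeM. There is no generic section, since by injectivity it would contain all rational points of $\A^{2}$ outside finitely many fibers. The first bound now follows from Theorem A.

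Suppose that $\psi=f\circ s$ is a double cover which lifts, and let $\iota$ be its involution. By injectivity, $s$ and $s\circ\iota$ agree on almost all rational points, so $s$ descends to a generic section. This is impossible, hence $c=0$ in Theorem B, and the second bound follows.

\end{document}
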